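\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\X{\mathbb{X}}
\def\GL{\mathrm{GL}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calN{\mathcal{N}}
\def\calT{\mathcal{T}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\rmd{\mathrm{d}}

\begin{document}

\begin{center}
\Large\bf
On the integers represented by cyclotomic forms\\
of large degree: a direct proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

We give a short proof of the asymptotic formula of Fouvry and Waldschmidt for
the number of integers up to $N$ represented by a cyclotomic form of degree at
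least $d$, where $d\ge 4$. It assumes no theorem on the values of binary forms
and no theorem on rational points of bounded height. What is needed from these
subjects is obtained here by estimating two determinants.

\section{Introduction}

Let $\phi_n$ be the $n$-th cyclotomic polynomial, of degree $\varphi(n)$, and let
$$
\Phi_n(X,Y)=Y^{\varphi(n)}\phi_n(X/Y)
$$
be the corresponding {\it cyclotomic form}. We write $|\bx|$ for the maximum
norm of a vector $\bx$. The function to be estimated is
$$
\calA_d(N)=\#\bigl\{1\le m\le N \;:\; m=\Phi_n(\bx)\text{ with }
\varphi(n)\ge d,\ \bx\in\Z^2,\ |\bx|\ge 2\bigr\}.
$$
It is enough to consider the case where $d$ is a {\it totient}, that is, a value
of $\varphi$. Fouvry, Levesque and Waldschmidt \cite{FLW} treated $d=2$, and
Fouvry and Waldschmidt \cite{FW} treated $d\ge4$. For a totient $d\ge4$ we use
the following notation.

\smallskip
\noindent$\bullet$ $d^\dag$ is the least totient larger than $d$.

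\noindent$\bullet$ $\calN_d$ is the finite set of $n\not\equiv2\bmod4$ with
$\varphi(n)=d$.

\noindent$\bullet$ For $n\in\calN_d$, the area of the region $\Phi_n\le1$ in
$\R^2$ is $A_{\Phi_n}$, and $w_n$ is $1/4$ if $n$ is odd and $1/8$ if $4\mid n$.

\noindent$\bullet$ $\displaystyle
\theta_d=\max\Bigl\{1,\ \frac{3}{\sqrt d},\ \frac23+\frac{3}{2\sqrt d}\Bigr\}$.

\begin{thm}\label{thm:main}
Let $d\ge4$ be a totient and let $C_d=\sum_{n\in\calN_d}w_nA_{\Phi_n}$, a
positive number. For all $\varepsilon>0$ and $N\ge2$,
\begin{equation}\label{eq:main}
\calA_d(N)=C_dN^{2/d}+O_d\bigl(N^{2/d^\dag}\bigr)
+O_{d,\varepsilon}\bigl(N^{\theta_d/d+\varepsilon}\bigr).
\end{equation}
\end{thm}

\begin{rem}
The main theorem of \cite{FW} and the value of its constant (Th\'eor\`emes 1.1
and 1.4 of the arXiv version) amount to \eqref{eq:main} with $\theta_d/d$
replaced by
$$
\eta_d=\frac1d\max\{1,\alpha\},\qquad \alpha=\frac12+\frac{9}{4\sqrt d}.
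$$
Since $3/\sqrt d\le\alpha$ and $2/3+3/(2\sqrt d)=(1+2\alpha)/3$, we have
$\theta_d/d\le\eta_d$. Theorem \ref{thm:main} therefore contains both statements.
\end{rem}

\begin{rem}
For $d=4$ the last exponent is $3/8+\varepsilon$, while $\eta_4=13/32$. For
$d\ge6$ the last term of \eqref{eq:main} can be dropped. Indeed $\theta_d<4/3$,
and $d^\dag\le3d/2$ because $2^k$ and $3\cdot2^k$ are totients for all $k\ge1$.
\end{rem}

The proof in \cite{FW}, like its extension in \cite{FW2}, counts the values of
each form by the theorem of Stewart and Xiao \cite{SX}, and the values shared by
two forms by a theorem of Salberger \cite{Sa1}. It controls the cyclotomic forms
of degree larger than $d$ by \cite[Theorem 1.1]{FLW}. We use none of these three
results. A single estimate, Theorem \ref{thm:common}, replaces the first two,
and it requires no study of the complex lines on a surface. The third is
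replaced by an immediate consequence of the product formula for $\phi_n$.

The ideas behind Theorem \ref{thm:common} are due to others, and a sharper
estimate follows from \cite{Sa2}. Proposition \ref{prop:aux} is an easy case of
Salberger's global version \cite{Sa2} of the determinant method of Heath-Brown
\cite{HB}. Proposition \ref{prop:curves} is a weak form of a theorem of
Binyamini, Cluckers and Novikov \cite{BCN}, the work closest to
\S\ref{sec:common}. From it we take the idea of joining P\'olya's criterion
\cite{Po} to the determinant of Bombieri and Pila \cite{BP}, and also the way
the two propositions are combined. The proof in \cite{BCN} calls on a smooth
parametrization theorem and on two results of \cite{CCDN}: a projection to the
plane with control of heights, and a separate bound for curves of small degree.
We dispense with all three by working with monomials of fixed degree on the
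normalization of the space curve.

Besides textbook facts on curves, surfaces, primes and cyclotomic polynomials,
we quote only Weil's bound \cite{We}: {\it a smooth projective plane curve of
degree $d$ over $\F_p$ has at most $p+1+(d-1)(d-2)\sqrt p$ points over $\F_p$}.
As in \cite{FW}, no step is ineffective.

\section{Common values of two definite forms}\label{sec:common}

In this section $F_1$ and $F_2$ are positive definite binary forms with integer
coefficients, nonzero discriminants and the same degree $d\ge4$. They may be
equal. A solution $(\bx,\by)\in\Z^2\times\Z^2$ of
\begin{equation}\label{eq:F1F2}
F_1(\bx)=F_2(\by)
\end{equation}
is called {\it trivial} if $\by=U\bx$ for some $U\in\GL_2(\Q)$ with
$F_2\circ U=F_1$.

\begin{thm}\label{thm:common}
For all $\varepsilon>0$ and $B\ge1$, equation \eqref{eq:F1F2} has
$O_{F_1,F_2,\varepsilon}(B^{\theta_d+\varepsilon})$ nontrivial solutions with
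$|\bx|,|\by|\le B$.
\end{thm}

Put $f=F_1(X_0,X_1)-F_2(X_2,X_3)$. As the discriminants are nonzero, the surface
$\X\subset\PP^3$ defined by $f=0$ is smooth, hence irreducible. The {\it height}
of a point of $\PP^3(\Q)$ is the maximum norm of a primitive integer vector
representing it. The theorem rests on three statements.

\begin{prop}\label{prop:aux}
For $B\ge1$ there is a form of degree $O_f(B^{3/(2\sqrt d)})$, not divisible by
$f$, which vanishes at every point of $\X(\Q)$ of height at most $B$.
\end{prop}

\begin{prop}\label{prop:curves}
For $\varepsilon>0$ and $B\ge1$, an irreducible curve of degree $e$ in
$\PP^3(\C)$ has $O_\varepsilon(e^2B^{2/e+\varepsilon})$ rational points of
height at most $B$.
\end{prop}

\begin{lem}\label{lem:conics}
The surface $\X$ contains only finitely many irreducible curves of degree $2$.
\end{lem}

\subsection{Proof of Theorem \ref{thm:common}}
A line of $\X$ defined over $\Q$ is a two-dimensional subspace of
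$\Q^2\times\Q^2$ on which \eqref{eq:F1F2} holds. The forms being definite, this
subspace contains no nonzero vector $(\bx,0)$ or $(0,\by)$. It is thus the graph
of some $U\in\GL_2(\Q)$, and $F_2\circ U=F_1$. Such a line carries only trivial
solutions.

We count the points of $\X(\Q)$ of height at most $B$ which lie on no such line.
Put $K=B^{3/(2\sqrt d)}$. By Proposition \ref{prop:aux} and B\'ezout's theorem,
they lie on irreducible curves of $\X$ whose degrees have sum $O(K)$.

\smallskip
\noindent$\bullet$ A line not defined over $\Q$ has at most one rational point.
The lines contribute $O(K)$.

\noindent$\bullet$ The curves of degree $2$ contribute $O(B^{1+\varepsilon})$,
by Lemma \ref{lem:conics} and Proposition \ref{prop:curves}.

\noindent$\bullet$ For $3\le e\ll K$ we have
$eB^{2/e}\ll B^{2/3}+KB^\varepsilon$, as one sees by separating the cases
$e\le2/\varepsilon$ and $e>2/\varepsilon$. By Proposition \ref{prop:curves}, the
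remaining curves contribute $O(KB^{2/3+\varepsilon}+K^2B^{2\varepsilon})$.

\smallskip
The total is $O(B^{\theta_d+2\varepsilon})$. Sorting the nonzero nontrivial
solutions by the greatest common divisor $\delta$ of their four coordinates, we
find that their number is
$$
\ll\sum_{\delta\le B}(B/\delta)^{\theta_d+2\varepsilon}
\ll B^{\theta_d+2\varepsilon},
$$
since $\theta_d\ge1$. \qed

\subsection{Proof of Proposition \ref{prop:aux}}
Let $D\ge d$, and let $M_1,\dots,M_s$ be monomials forming a basis of the forms
of degree $D$ modulo $f$. Then
$$
s=\binom{D+3}{3}-\binom{D-d+3}{3},\qquad\text{so}\qquad
\sqrt{2s}=D\sqrt d+O(1).
$$
Suppose that no nonzero linear combination of the $M_i$ vanishes at all the
points in question. It suffices to deduce that $D\ll B^{3/(2\sqrt d)}$. By
assumption there are primitive integer zeros $\bx_1,\dots,\bx_s$ of $f$, with
$|\bx_j|\le B$, such that the integer $\Delta=\det(M_i(\bx_j))$ is not zero.
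Expanding it gives
\begin{equation}\label{eq:upper}
\log|\Delta|\le s\log s+sD\log B=sD\bigl(\log B+O(1)\bigr).
\end{equation}

Let $p$ be a prime dividing neither $d$ nor the two discriminants, so that $\X$
is smooth modulo $p$. The $p+1$ planes $(X_2,X_3)=Z(u,v)$, with
$(u:v)\in\PP^1(\F_p)$, cover $\PP^3(\F_p)$ and cut $\X$ in the curves
$F_1(X_0,X_1)=F_2(u,v)Z^d$. At most $d$ of these curves are singular, and they
have $O(p)$ points. Weil's bound applies to the others, whence
$$
n_p:=\#\X(\F_p)\le p^2+O(p^{3/2}).
$$

Group the $\bx_j$ by their reductions $P\in\X(\F_p)$, and let $s_P$ be the size
of the group at $P$. Consider one nonempty group. After renumbering the
coordinates and dividing each $\bx_j$ by a $p$-adic unit, which does not change
the valuation $v_p(\Delta)$, we may assume that $X_0=1$ on the group. By
smoothness and Euler's identity we may also assume that
$\partial f/\partial X_3$ is a unit there. Let $\xi_j,\xi'_j\in p\Z_p$ be the
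differences between the coordinates $X_1,X_2$ of $\bx_j$ and those of a fixed
member of the group. The implicit function theorem expresses $X_3$ as a power
series over $\Z_p$ in these two differences. The columns of $\Delta$ in the
group therefore have the shape
$$
\sum_{a,b\ge0}\xi_j^{\,a}\,{\xi'_j}^{b}\,\mathbf c_{P,a,b},
\qquad\text{with }\mathbf c_{P,a,b}\in\Z_p^s\text{ independent of }j.
$$

Expand $\Delta$ by multilinearity. In a nonzero term, the columns of any one
group use distinct pairs $(a,b)$. There are at most $(k+2)^2/2$ pairs with
$a+b\le k$, so the $i$-th smallest sum $a+b$ within a group is at least
$\sqrt{2i}-2$. Hence, by H\"older's inequality and $\sum_Ps_P=s$,
$$
v_p(\Delta)\ge\frac{2\sqrt2}{3}\sum_Ps_P^{3/2}-2s
\ge\frac{2\sqrt2}{3}\,\frac{s^{3/2}}{\sqrt{n_p}}-2s
\ge\frac23\,s\sqrt{2s}\,\Bigl(\frac1p-O(p^{-3/2})\Bigr)-2s.
$$
Multiply by $\log p$ and sum over the admissible $p\le D$. Since
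$\sum_{p\le D}(\log p)/p=\log D+O(1)$ and $\sum_{p\le D}\log p\ll D$, we obtain
$$
\log|\Delta|\ge sD\Bigl(\frac23\sqrt d\,\log D-O(1)\Bigr).
$$
Comparison with \eqref{eq:upper} gives $D\ll B^{3/(2\sqrt d)}$. \qed

\subsection{Proof of Proposition \ref{prop:curves}}
We begin with a lemma of calculus. For functions $h_1,\dots,h_s$ of one
variable, $W_j$ denotes the Wronskian of $h_1,\dots,h_j$.

\begin{lem}\label{lem:calculus}
Let $h_1,\dots,h_s$ be smooth real functions on a bounded open interval $I$,
with $s\ge2$ and $|h_i|\le1$. Suppose that, for $1\le i,j\le s$, the function
$W_j$ has no zero and $h_i^{(j)}$ does not change sign. If $t_1<\dots<t_s$ are
points of $I$ at distance at least $r>0$ from its ends, then
$$
0<\bigl|\det\bigl(h_i(t_j)\bigr)\bigr|
\ll_s\Bigl(\frac{t_s-t_1}{r}\Bigr)^{s(s-1)/2}.
$$
\end{lem}

\begin{proof}
The first inequality is P\'olya's criterion: if $W_1,\dots,W_s$ have no zero, a
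combination $\sum c_ih_i$ with $s$ distinct zeros has all $c_i=0$. This is clear
for $s=1$. For $s\ge2$, divide by $h_1=W_1$ and apply Rolle's theorem:
$\sum_{i\ge2}c_i(h_i/h_1)'$ has $s-1$ zeros. The successive Wronskians of the
functions $(h_i/h_1)'$, $i\ge2$, are $W_j/h_1^j$, $j\ge2$. By induction
$c_2=\dots=c_s=0$, and then $c_1=0$.

For the second inequality, let $t\in[t_1,t_s]$ and $1\le j<s$. The function
$|h_i^{(j)}|$ is monotone, so it is at least $|h_i^{(j)}(t)|$ throughout one of
the intervals $[t-r/2,t]$ and $[t,t+r/2]$. The $j$-th difference of $h_i$ over
that interval, with step $r/(2j)$, equals $(r/(2j))^j$ times a value of
$h_i^{(j)}$ there. It is also at most $2^j$ in absolute value. Thus
$h_i^{(j)}(t)\ll_s r^{-j}$, and this holds for $j=0$ too. Now, in terms of
divided differences,
$$
\det\bigl(h_i(t_j)\bigr)
=\det\bigl(h_i[t_1,\dots,t_j]\bigr)\prod_{i<j}(t_j-t_i).
$$
Each entry $h_i[t_1,\dots,t_j]$ is a value of $h_i^{(j-1)}/(j-1)!$ on
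$[t_1,t_s]$, hence is $O_s(r^{-(j-1)})$. The bound follows.
\end{proof}

Let $\calC$ be the curve in Proposition \ref{prop:curves}. Until the end of the
proof, implied constants depend on $\varepsilon$ alone. By symmetry it suffices
to count the points $(q:a_1:a_2:a_3)$ with integer coordinates and
$|a_i|\le q\le B$. We may assume that $\calC$ is not contained in $X_0=0$, and
we put $z_i=X_i/X_0$. We may also assume that $\calC$ is defined over $\R$,
since otherwise its rational points are among the at most $e^2$ points which it
shares with its complex conjugate.

The genus $g$ of the normalization $\widetilde\calC$ and the number of singular
points of $\calC$ are both at most $e^2$, by the genus formula for a general
plane projection. We discard the singular points. The other points to be counted
lift to $\widetilde\calC(\R)$, which is a finite disjoint union of circles.

\subsubsection{Choice of the functions}
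Fix an integer $m\ge1+8/\varepsilon$ and put $k=m^2$. Let $V_j$ be the space of
functions on $\calC$ given by complex polynomials of degree at most $j$ in
$z_1,z_2,z_3$. Choose a basis $h_1,\dots,h_s$ of $V_k$ made of monomials of
degree at most $k$. In particular $s\ll1$.

A general plane $\ell(z_1,z_2,z_3)=0$ meets $\calC$ in $e$ distinct affine
points. Evaluation of $V_j$ at these points annihilates $\ell V_{j-1}$. It has
rank at least $\min(e,j+1)$, because a product of $j$ affine functions separates
a point from any $j$ others. Therefore $\dim V_j-\dim V_{j-1}\ge\min(e,m)$ for
$m<j\le k$. This gives $s-1\ge m(m-1)\min(e,m)$, and so
\begin{equation}\label{eq:exponent}
\frac{2k}{s-1}\le\frac{2}{\min(e,m)}+\frac{2}{m-1}
\le\frac2e+\frac\varepsilon2 .
\end{equation}

\subsubsection{Division into arcs}
Let $t$ be one of the $z_i$ which is not constant on $\calC$, and write
$h'=\rmd h/\rmd t$. The degree of a rational function on $\widetilde\calC$ is
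its number of poles, counted with multiplicity. For a nonzero function it is
also the number of zeros. The degree of a sum or product is at most the sum of
the degrees, and $\deg z_i\le e$. Moreover $\rmd h$ has at most $2\deg h$ poles
and $\rmd t$ has at most $2g-2+2e$ zeros, so that
$$
\deg h'\le2\deg h+O(e^2).
$$
Consequently each of the $O(1)$ functions
$$
1-z_i^2\quad(1\le i\le3),\qquad h_i^{(j)}\ \text{ and }\ W_j\quad(1\le i,j\le s)
$$
has degree $O(e^2)$. No $W_j$ vanishes identically, since the $h_i$ are linearly
independent.

Remove from $\widetilde\calC(\R)$ the zeros of $\rmd t$, and the zeros and poles
of those functions in the list which are not identically zero. This removes
$O(e^2)$ points. Every circle loses at least one, because $t$ has a pole or an
extremum on it. There remain $O(e^2)$ open arcs, and $t$ maps each of them
diffeomorphically onto an interval. If an arc contains a point to be counted,
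then $|z_i|\le1$ on the whole arc for $i=1,2,3$. Its interval $I$ then lies in
$[-1,1]$, and the $h_i$, as functions of $t\in I$, satisfy the hypotheses of
Lemma \ref{lem:calculus}.

\subsubsection{Counting on an arc}
The points to be counted on such an arc give distinct fractions $t\in I$ with
denominators at most $B$. These are at least $B^{-2}$ apart, so at most two of
them are at distance less than $B^{-2}$ from the ends of $I$. Divide the rest of
$I$ dyadically into $O(\log2B)$ intervals $J$, each having, for some $r>0$,
length at most $r$ and distance at least $r$ from the ends of $I$.

If $t_1<\dots<t_s$ in $J$ come from points to be counted, with first coordinates
$q_1,\dots,q_s$, then $(q_1\cdots q_s)^k\det(h_i(t_j))$ is an integer. By Lemma
\ref{lem:calculus} it is not zero, and
$$
B^{-ks}\ll\Bigl(\frac{t_s-t_1}{r}\Bigr)^{s(s-1)/2},
\qquad\text{that is,}\qquad t_s-t_1\gg rB^{-2k/(s-1)}.
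$$
Hence $J$ accounts for $O(B^{2k/(s-1)})$ points. Summing over the intervals and
the arcs gives $O(e^2B^{2k/(s-1)}\log2B)$, and \eqref{eq:exponent} completes the
proof. \qed

\subsection{Proof of Lemma \ref{lem:conics}}
This fact is classical; a more general one is proved in Colliot-Th\'el\`ene's
appendix to \cite{HB}. An irreducible curve $\calC\subset\X$ of degree $2$ is a
smooth conic, and the adjunction formula gives
$\calC\cdot\calC=-2-2(d-4)<0$. The conics of $\X$ are the images of $\PP^1$
under the quadruples of binary quadratic forms which satisfy $f=0$ and span the
space of binary quadratic forms. These quadruples make up a locally closed
algebraic subset of $\C^{12}$, which has finitely many path components. Two
conics $\calC,\calC'$ coming from the same component are homologous in $\X(\C)$.
Thus $\calC\cdot\calC'<0$, which forces $\calC=\calC'$. \qed

\section{Two properties of cyclotomic forms}

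We use the following standard facts, for $n\ge3$. The form $\Phi_n$ is positive
definite, symmetric in $X$ and $Y$, of even degree and of nonzero discriminant.
The form $\Phi_n(X,-Y)$ is $\Phi_{2n}$, $\Phi_{n/2}$ or $\Phi_n$, according as
$n$ is odd, twice an odd number, or divisible by $4$. The integer $\phi_n(1)$ is
$1$ or a prime, and hence so is each of the integers $\Phi_n(\pm1,\pm1)$.

\subsection{Isomorphisms and automorphisms}
If $4\mid n$, let $\Gamma_n$ be the group of the eight symmetries of the square
with vertices $(\pm1,\pm1)$. If $n$ is odd, let $\Gamma_n$ be the subgroup of
the four maps sending $(x,y)$ to $\pm(x,y)$ or $\pm(y,x)$. In both cases
$\Gamma_n$ fixes $\Phi_n$ and has order $1/w_n$.

The next statement is due to Fouvry and Waldschmidt
\cite[\S\S4.4--4.5]{FW}, whose determination of the automorphisms is corrected
in \cite{FWc}. Like them, we start from the cyclotomic field and the unit circle.

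\begin{prop}\label{prop:isom}
Let $d\ge4$, let $n,n'\in\calN_d$, and let $U\in\GL_2(\Q)$ satisfy
$\Phi_{n'}\circ U=\Phi_n$. Then $n'=n$ and $U\in\Gamma_n$.
\end{prop}

\begin{proof}
The homography defined by $U$ has rational coefficients and maps the roots of
$\phi_n$ onto those of $\phi_{n'}$. The two cyclotomic fields are therefore
equal. Counting their roots of unity gives
$\operatorname{lcm}(2,n)=\operatorname{lcm}(2,n')$. Since
$n,n'\not\equiv2\bmod4$, we get $n=n'$.

The homography now permutes $d\ge4$ points of the unit circle, so it preserves
this circle. It also preserves $\R\cup\{\infty\}$, and hence the intersection
$\{1,-1\}$. Thus for each vertex $\mathbf v$ of the square there are a vertex
$\mathbf v'$ and a rational $\lambda$ with $U\mathbf v=\lambda\mathbf v'$. Then
$\lambda^d=\Phi_n(\mathbf v)/\Phi_n(\mathbf v')$, where the numerator and the
denominator are each $1$ or a prime. So $\lambda=\pm1$, and $U$ is a symmetry of
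the square. If $n$ is odd, the four symmetries outside $\Gamma_n$ change
$\Phi_n$ into $\Phi_{2n}\ne\Phi_n$, and are excluded.
\end{proof}

\subsection{A first upper bound}

\begin{prop}\label{prop:tail}
For $d\ge2$ and $N\ge2$ we have $\calA_d(N)\ll_dN^{2/d}$.
\end{prop}

\begin{proof}
Let $\tau(n)$ be the number of divisors of $n$. We claim that, for $n\ge3$ and
$(x,y)\in\Z^2$ with $H=\max(|x|,|y|)\ge2$,
\begin{equation}\label{eq:lowerPhi}
\Phi_n(x,y)\ge H^{\varphi(n)-\tau(n)}.
\end{equation}
If $|x|=|y|$, this follows from $\Phi_n(\pm1,\pm1)\ge1$. Otherwise we may assume
$|y|<|x|=H$. With $\mu$ the M\"obius function, we have
$$
\Phi_n(x,y)=H^{\varphi(n)}\prod_{k\mid n}\bigl(1-(y/x)^k\bigr)^{\mu(n/k)}
\qquad\text{and}\qquad \frac1H\le1-(y/x)^k\le2\le H,
$$
which gives \eqref{eq:lowerPhi}.

Choose $n_0=n_0(d)$ such that $\varphi(n)-\tau(n)\ge\sqrt n\ge2d$ for $n\ge n_0$.
For these $n$, the conditions $\Phi_n(x,y)\le N$ and $H\ge2$ force
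$\sqrt n\le\log N/\log2$ and $H\le N^{1/(2d)}$. This leaves
$O(N^{1/d}\log^2N)$ triples $(n,x,y)$. Each of the finitely many forms $\Phi_n$
with $n<n_0$ and $\varphi(n)\ge d$ is positive definite, so it takes
$O(N^{2/d})$ values up to $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $R(N)$ be the number of integers $m\le N$ of the form $\Phi_n(\bx)$ with
$n\in\calN_d$, $\bx\in\Z^2$ and $|\bx|\ge2$. The indices $n\equiv2\bmod4$ give
no further values. Proposition \ref{prop:tail} therefore yields
\begin{equation}\label{eq:AR}
0\le\calA_d(N)-R(N)\le\calA_{d^\dag}(N)\ll N^{2/d^\dag}.
\end{equation}

We compare $R(N)$ with a weighted count of the set
$$
\calT=\bigl\{(n,\bx)\in\calN_d\times\Z^2\;:\;1\le\Phi_n(\bx)\le N\bigr\}.
$$
The region $\Phi_n\le N$ is the dilate by $N^{1/d}$ of a compact region with
smooth boundary and area $A_{\Phi_n}$. Hence $|\bx|\ll N^{1/d}$ on $\calT$, and
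\begin{equation}\label{eq:lattice}
\sum_{(n,\bx)\in\calT}w_n=C_dN^{2/d}+O(N^{1/d}).
\end{equation}

Call $(n,\bx)\in\calT$ {\it exceptional} in either of the following cases.

\smallskip
\noindent$\bullet$ The point $\bx=(x,y)$ satisfies $xy(x^2-y^2)=0$. There are
$O(N^{1/d})$ such elements.

\noindent$\bullet$ Some $(n',\by)\in\calT$ outside $\{n\}\times\Gamma_n\bx$
satisfies $\Phi_n(\bx)=\Phi_{n'}(\by)$. By Proposition \ref{prop:isom},
$(\bx,\by)$ is a nontrivial solution of this equation. By Theorem
\ref{thm:common}, applied to each pair $n,n'\in\calN_d$, there are
$O(N^{\theta_d/d+\varepsilon})$ such elements.

\smallskip
Suppose that $m=\Phi_n(\bx)$ with $(n,\bx)\in\calT$ not exceptional. Then $\bx$
is off the axes and the diagonals, so $|\bx|\ge2$ and its stabilizer in
$\Gamma_n$ is trivial. The representations of $m$ in $\calT$ are exactly the
$1/w_n$ elements of $\{n\}\times\Gamma_n\bx$. So $m$ contributes $1$ both to
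$R(N)$ and to the sum in \eqref{eq:lattice}. All other contributions to either
quantity come from exceptional elements. It follows that
$$
R(N)=C_dN^{2/d}+O(N^{\theta_d/d+\varepsilon}),
$$
and together with \eqref{eq:AR} this is \eqref{eq:main}. \qed

\end{document}
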